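\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\at}{{\mathfrak T}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\e}{{\mathrm e}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

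\title[Growing L\'evy trees by grafting]{Growing L\'evy trees by grafting, for every branching mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abraham, Delmas and Hoscheit showed that the pruning process of a L\'evy tree, run backwards, grows by grafting trees according to a point process with an explicit compensator. They assumed the Grey condition and conjectured that it is superfluous. We prove this conjecture. The representation is obtained for every branching mechanism, including the non-conservative ones and those of finite variation, and for every right-continuous family of mechanisms whose increments are Bernstein functions (without drift in the finite variation case). We show that this condition on the increments is necessary. In the conservative case, reversed pruning is the only Poissonian grafting which leads from one L\'evy tree to another. As an application, we describe the process at exit times which remain meaningful for trees of infinite height.
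\end{abstract}
\maketitle

\section{Introduction}

The genealogy of a continuous state branching process (CSBP) is described by a random real tree with a mass measure, its L\'evy tree. The distribution of this tree is governed by the branching mechanism
\begin{equation}\label{eq:psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\bigl(\e^{-\lambda r}-1+\lambda r\ind_{\{r<1\}}\bigr)\,\Pi(dr),
\end{equation}
where $\alpha\in\R$, $\beta\ge0$ and $\int(1\wedge r^2)\,\Pi(dr)<\infty$. When $\psi$ is (sub)critical and has infinite variation, the tree is coded by the height process of Le Gall and Le Jan \cite{LL}, see also Duquesne and Le Gall \cite{DL}. Abraham and Delmas \cite{AD12} extended the definition to conservative super-critical mechanisms. We write $\P_r^\psi$ for the distribution of the tree when the initial population has size $r>0$, and $\N^\psi$ for the excursion measure. Local compactness of the tree requires the Grey condition $\int^\infty d\lambda/\psi(\lambda)<\infty$. This condition fails, for instance, for $\lambda\log(1+\lambda)$ and for Neveu's mechanism $\lambda\log\lambda$.

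Abraham, Delmas and Voisin \cite{ADV} put random marks on the skeleton and on the nodes of a L\'evy tree, and proved that the part lying below all the marks is again a L\'evy tree. By increasing the intensity of the marks, one gets the decreasing process $(\ct_\theta)$ of \cite{AD12}, in which $\ct_\theta$ has the shifted mechanism
\[
\psi^{[\theta]}(\lambda)=\psi(\lambda+\theta)-\psi(\theta).
\]
Abraham, Delmas and Hoscheit \cite{ADH} described its time reversal. As $\theta$ decreases, trees $\ct^j$ are grafted at points $x_j$ and times $\theta_j$, and the point measure of the triples $(x_j,\ct^j,\theta_j)$ has compensator $\bm^{\ct_\theta}(dx)\,\bN^{\theta}[dT]\,d\theta$. Here $\bm^{\ct_\theta}$ is the mass measure and
\begin{equation}\label{eq:bNshift}
\bN^{\theta}[dT]=2\beta\,\N^{\psi^{[\theta]}}[dT]+\int_{(0,\infty)}r\e^{-\theta r}\,\Pi(dr)\,\P_r^{\psi^{[\theta]}}(dT).
\end{equation}
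Their theorem assumes that $\psi$ is conservative and satisfies the Grey condition. They conjectured, in their introduction and again after the theorem, that the Grey condition can be removed.

Several related results are known. Li \cite{Li} replaced the shift by an \emph{admissible family} of mechanisms, which is continuously differentiable in $\theta$ and has finite means, and studied the corresponding increasing family of CSBPs. Bi and He \cite{BH} built the pruning process of an admissible family and found its two-dimensional marginals, under the Grey condition. L\"ohr, Voisin and Winter \cite{LVW} studied forward pruning on trees which need not be locally compact. Measured L\'evy forests without the Grey condition are treated by mass erasure in Duquesne and Winkel \cite{DW}; see Gl\"uckstad \cite{Gl} for mass erasure with infinite measures. To our knowledge, the conjecture has remained open.

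In this paper we prove the conjecture, see Corollary \ref{cor:conj}. We then remove the other hypotheses as well. Consider any right-continuous family $(\psi_\theta)$ of branching mechanisms such that, for $\theta<\theta'$ and some measure $\Lambda$,
\begin{equation}\label{eq:intro}
\psi_{\theta'}(\lambda)-\psi_\theta(\lambda)=\lambda\,\Lambda\bigl((\theta,\theta'],\{0\}\bigr)+\int_{(0,\infty)}(1-\e^{-\lambda r})\,\Lambda\bigl((\theta,\theta'],dr\bigr),
\end{equation}
the first term being absent in the finite variation case. Our main result, Theorem \ref{theo:main}, states that the associated pruning process is the time reversal of a grafting process with compensator
\[
\bm^{\ct_\theta}(dx)\Bigl(\Lambda(d\theta,\{0\})\,\N^{\psi_{\theta-}}[dT]+\int_{r>0}\Lambda(d\theta,dr)\,\P_r^{\psi_{\theta-}}(dT)\Bigr).
\]
The mechanisms may be super-critical, non-conservative or of finite variation, and the family may be singular or discontinuous in $\theta$.

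Condition \eqref{eq:intro} cannot be weakened. By Theorem \ref{theo:converse}, if some Poissonian grafting directed by the mass measure turns one L\'evy tree into another, then the two mechanisms differ by a function of this form. In the conservative case the grafting measure is moreover unique, and is therefore the one given by pruning.

The main external input is the special Markov property of \cite{ADV}, which is proved there for (sub)critical exploration processes without the Grey condition. We use it to cut the tree at all its marks simultaneously. The fragments form a branching process, which we call a cascade, and pruning becomes percolation on this cascade. Cascades also provide a definition of the L\'evy tree for every $\psi$. They are the analogue, for trees, of the immigration scheme of Abraham and Delmas \cite{AD09} and of Bertoin's tree of alleles \cite{Be}. The recursive grafting construction, the iteration of the special Markov property and the Girsanov computation of Section \ref{sec:girsanov} follow ideas of \cite{ADH}.

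The paper has three further sections. Section \ref{sec:trees} defines the state space, the L\'evy trees and their pruning, and checks that these agree with the objects of \cite{AD12}. Section \ref{sec:growing} contains the grafting representation and its converse. Section \ref{sec:exit} gives the application to exit times.

\section{L\'evy trees and their pruning}\label{sec:trees}

\subsection{Measured trees}

We work with parametrized trees, so that no compactness is needed.

\begin{defi}
An \emph{m-tree} is a triple $T=(E,d,\emptyset)$, where $E$ is a Borel subset of $\R$, $\emptyset\in E$ is the root, and $d$ is a Borel pseudo-metric on $E$ satisfying the four-point condition. Its \emph{mass measure} $\bm^T$ is the Lebesgue measure on $E$.
\end{defi}

Such a space spans a real tree, to which the words ancestral line, skeleton and length measure refer. The height of $x$ is $H_x=d(\emptyset,x)$. We write $\pi_a(T)$ for the restriction of $T$ to $\{H\le a\}$, and $M_a(T)$ for its mass. For a function $f\ge0$ on $\R_+$ we set
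\[
\langle T,f\rangle=\int f(H_x)\,\bm^T(dx)\quad\text{and}\quad f_a=f(a+\cdot).
\]
An \emph{isomorphism} of m-trees is a Borel bijection between subsets of full measure containing the roots, which preserves the root, the pseudo-metric and the mass measure.

A \emph{random m-tree} is a family $(E_b,d_b,\emptyset_b)$ indexed by a standard Borel space of \emph{codes} $b$, which carries a $\sigma$-finite measure. We require $\{(b,x);\,x\in E_b\}$, $b\mapsto\emptyset_b$ and $(b,x,y)\mapsto d_b(x,y)$ to be Borel. A measurable functional of the tree is a measurable function of its code. Two random m-trees \emph{have the same distribution} if their codes can be coupled so that the trees are a.e.\ isomorphic, through a jointly measurable isomorphism. This relation is transitive, by gluing couplings. If the trees carry marks or a nested family of sub-trees, the isomorphism has to preserve them.

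A \emph{polynomial} is a functional
\[
\Phi(T)=\int G\bigl((d(x_i,x_j))_{0\le i,j\le n}\bigr)\,\bm^T(dx_1)\cdots\bm^T(dx_n),\qquad x_0=\emptyset,
\]
where $n\ge1$ and $G\ge0$ is bounded and Borel with bounded support. Polynomials are measurable by Fubini's theorem. We call $T$ \emph{regular} if $d$ is separable and $M_a(T)<\infty$ for all $a$. The completion of a regular m-tree defines an element $[T]$ of the space $\X$ of classes of pointed boundedly finite metric measure spaces. This space is Polish for the Gromov-vague topology, and polynomials generate its Borel $\sigma$-field, see \cite{GPW,ALW}. Hence a regular random m-tree defines an $\X$-valued random variable.

\subsection{Grafting and cascades}

Given an m-tree $T$, countably many m-trees $T_i$ and points $x_i\in T$, we denote by $T\circledast_i(T_i,x_i)$ their disjoint union, rooted at the root of $T$. Distances within each tree are unchanged. For $x\in T$, $y\in T_i$ and $z\in T_j$ with $j\ne i$, we set
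\[
d(x,y)=d^T(x,x_i)+H^{T_i}_y,\qquad d(y,z)=H_y^{T_i}+d^T(x_i,x_j)+H_z^{T_j}.
\]
This is an m-tree, since countably many copies of $\R$ embed in $\R$ in a measure-preserving way. The operation can be iterated countably many times.

Let $\Lambda$ be a $\sigma$-finite measure on a standard Borel space $Y$ of \emph{types}. Let $Q_y(db)$ be a kernel of random m-trees, called \emph{blocks}, such that $\Lambda(dy)Q_y(db)$ is $\sigma$-finite. A \emph{$\Lambda$-cascade} $\cc$ is built as follows. Generation $0$ consists of one random block, the root block. Given generations $0,\dots,n$, each block $b$ of generation $n$ independently receives as children the atoms $(x,y,b')$ of a Poisson point measure with intensity
\[
\bm^b(dx)\,\Lambda(dy)\,Q_y(db').
\]
Grafting every child $b'$ on its parent at $x$ gives a random m-tree, also denoted by $\cc$. Its code is the whole family of blocks, grafting points and types, enumerated measurably. The functionals we use do not depend on the enumeration. By the mapping theorem for Poisson measures, replacing the blocks by blocks with the same distribution does not change the distribution of the tree.

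We write $\bC_y$ for the distribution of the cascade whose root block has distribution $Q_y$. For a non-root block $u$, let $x_u$ be its grafting point, $y_u$ its type, and $\cc_u$ the cascade formed by $u$ and its descendants.

\begin{lem}\label{lem:cascade}
Let $Y=Y_1\sqcup Y_2$, and let $\Lambda_i$ be the restriction of $\Lambda$ to $Y_i$. Let $\cc'$ consist of the root block and of the blocks which are reached from it using only types in $Y_1$.
\begin{enumerate}
\item $\cc'$ is a $\Lambda_1$-cascade. Given $\cc'$, the triples $(x_u,y_u,\cc_u)$, for $u\notin\cc'$ with parent in $\cc'$, form a Poisson point measure with intensity $\bm^{\cc'}(dx)\,\Lambda_2(dy)\,\bC_y(d\cc'')$.
\item A $\Lambda$-cascade is distributed as a $\Lambda_2$-cascade whose blocks are $\Lambda_1$-cascades.
\item If $\bC$ is the distribution of $\cc$, then for every measurable $G\ge0$,
\begin{multline}\label{eq:mecke}
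\bC\Bigl[\sum_{u}G(\cc\setminus\cc_u,x_u,y_u,\cc_u)\Bigr]\\
=\bC\Bigl[\int\bm^{\cc}(dx)\,\Lambda(dy)\,\bC_y(d\cc'')\,G(\cc,x,y,\cc'')\Bigr].
\end{multline}
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard properties of Poisson measures, see \cite{LP}. The children of a block with types in $Y_1$ are independent of those with types in $Y_2$. We may therefore draw $\cc'$ first, and afterwards draw the $Y_2$-children of its blocks together with their descendants. The marking and superposition theorems give (1). Iterating (1) inside the cascades $\cc_u$ gives (2), because every block has finitely many ancestors.

Let $\bm_n$ be the mass measure of generation $n$. Given generations $0,\dots,n$, the triples $(x_u,y_u,\cc_u)$ for $u$ in generation $n+1$ form a Poisson measure with intensity $\bm_n(dx)\Lambda(dy)\bC_y(d\cc'')$. The Mecke formula for this measure, summed over $n$, gives (3).
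\end{proof}

\subsection{Branching mechanisms}

A branching mechanism is any function of the form \eqref{eq:psi}. It is (sub)critical if $\psi'(0+)\ge0$, and conservative if $\int_{0+}d\lambda/|\psi(\lambda)|=\infty$. It has \emph{infinite variation} if $\beta>0$ or $\int_{(0,1)}r\,\Pi(dr)=\infty$, that is, if $\psi(\lambda)/\lambda\to\infty$. Otherwise it has finite variation, and
\begin{equation}\label{eq:fv}
\psi(\lambda)=D\lambda-\int(1-\e^{-\lambda r})\,\Pi(dr)\quad\text{for some }D\in\R.
\end{equation}
To treat the skeleton and the nodes together, we set
\[
\phi_0(\lambda)=\lambda,\quad\Q_0^\psi=\N^\psi,\qquad\text{and}\qquad\phi_r(\lambda)=1-\e^{-\lambda r},\quad\Q_r^\psi=\P_r^\psi\quad\text{for }r>0.
\]
The value $r=0$ is used only for mechanisms of infinite variation.

\begin{defi}\label{defi:order}
For two branching mechanisms, we write $\psi\preceq\tilde\psi$ if
\[
\tilde\psi(\lambda)-\psi(\lambda)=\int_{[0,\infty)}\phi_r(\lambda)\,L(dr)
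\]
for some measure $L$, with $L(\{0\})=0$ if $\psi$ has finite variation. We call $L$ the \emph{measure of the pair} $(\psi,\tilde\psi)$.

An \emph{increasing family} is a family $(\psi_\theta,\,0\le\theta\le\vartheta)$ of branching mechanisms such that $\psi_\theta\preceq\psi_{\theta'}$ for $\theta\le\theta'$ and $\theta\mapsto\psi_\theta(1)$ is right-continuous. It is \emph{continuous} if this function is continuous.
\end{defi}

By uniqueness in \eqref{eq:psi}, the measure of a pair has the form
\begin{equation}\label{eq:L}
L(dr)=\kappa\,\delta_0(dr)+p(r)\,\Pi(dr),\qquad\kappa\ge0,\quad0\le p\le1,\quad\int(1\wedge r)p(r)\,\Pi(dr)<\infty,
\end{equation}
and the L\'evy measure of $\tilde\psi$ is $(1-p)\Pi$. Conversely, every such $L$, with $\kappa=0$ in the finite variation case, defines a mechanism $\tilde\psi\succeq\psi$. The two mechanisms have the same type of variation.

For an increasing family, the measures $L_\theta$ of the pairs $(\psi_0,\psi_\theta)$ increase with $\theta$, and $\int\phi_r(1)\,(L_{\theta'}-L_\theta)(dr)=\psi_{\theta'}(1)-\psi_\theta(1)$. Hence there is a unique $\sigma$-finite measure $\Lambda$ on $(0,\vartheta]\times[0,\infty)$ such that $\Lambda((0,\theta],dr)=L_\theta(dr)$. The left limit $\psi_{\theta-}$ is the mechanism associated with $\Lambda((0,\theta),dr)$. For every $\psi$, the \emph{shift family} $\psi_\theta=\psi^{[\theta]}$ is increasing and continuous, with
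\begin{equation}\label{eq:shift}
\Lambda(dq,dr)=dq\,\bigl(2\beta\,\delta_0(dr)+r\e^{-qr}\,\Pi(dr)\bigr).
\end{equation}

We call $\psi$ \emph{elementary} if it is linear, or if it is (sub)critical with infinite variation. If $\psi$ is elementary and $\psi\preceq\tilde\psi$, then $\tilde\psi$ is elementary. Every $\psi$ has an elementary majorant. In case \eqref{eq:fv} one takes $D\lambda$, and otherwise one takes $\psi^{[q]}$ with $q$ so large that $\psi'(q)>0$.

\subsection{Elementary L\'evy trees}\label{sec:elem}

Let $\psi$ be (sub)critical with infinite variation. Let $X$ be a L\'evy process with Laplace exponent $\psi$, let $I$ be its running infimum, and let $H$ and $\rho$ be its height and exploration processes. The following facts, from \cite[Chapter 1]{DL}, do not require the Grey condition.
\begin{itemize}
\item[(H1)] $H$ takes values in $[0,\infty]$, is lower semi-continuous, and is a.s.\ finite at each fixed time. The finite measure $\rho_t$ has support $[0,H_t]$, unless $\rho_t=0$, in which case $H_t=0$.
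\item[(H2)] Fix $s\ge0$, and let $I'$ and $H'$ be associated with $X_{s+\cdot}-X_s$. Then a.s.\ $H_{s+t}=h_s(-I'_t)+H'_t$ for all $t\ge0$. Here $h_s(y)$ is the top of the support of what remains of $\rho_s$ when a mass $y$ is erased from above, and is $0$ if nothing remains.
\item[(H3)] As $\varepsilon\to0$, $\varepsilon^{-1}\int_0^t\ind_{\{H_s\le\varepsilon\}}\,ds$ converges to $-I_t$ in probability.
\end{itemize}
Under $\P_r^\psi$ the processes are stopped at the time $\sigma$ when $X$ hits $-r$. Under the excursion measure $\N^\psi$ of $X-I$, $\sigma$ is the lifetime. In both cases $H_\sigma=0$ and
\begin{equation}\label{eq:sigma}
\Q_r^\psi[1-\e^{-\lambda\sigma}]=\phi_r(\psi^{-1}(\lambda)).
\end{equation}

The L\'evy tree has code $\rho$, root $0$, set of points $E=\{t\le\sigma;\,H_t<\infty\}$, and pseudo-metric
\begin{equation}\label{eq:d}
d(s,t)=H_s+H_t-2\min\Bigl(H_s,H_t,\essinf_{[s,t]}H\Bigr),\qquad s\le t.
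\end{equation}
This formula satisfies the four-point condition for any Borel function $H$. By Fubini's theorem, the essential infimum is jointly Borel in $(\rho,s,t)$. Thus we have a random m-tree. The next lemma shows that it is the usual tree coded by $H$. This answers, for height processes, the measurability question which led to the Grey condition in \cite{ADH}.

\begin{lem}\label{lem:essinf}
$\Q_r^\psi$-a.e., $d(s,t)=H_s+H_t-2\inf_{[s,t]}H$ for all $s\le t$ in $E$. The tree is regular, and $M_a>0$ for all $a>0$.
\end{lem}

\begin{proof}
We first show that, for the unstopped process, a.s.
\begin{equation}\label{eq:essinf}
\essinf_{[s,u]}H\le H_u\quad\text{for all }s<u.
\end{equation}
It is enough to treat a fixed rational $s$ and all $u>s$. By (H1), the function $h_s$ is continuous and non-increasing. By (H3), a.s.\ the essential infimum of $H'$ is $0$ on every interval on which $I'$ is not constant. Let $g\le u-s$ be the first time at which the continuous process $I'$ reaches $I'_{u-s}$. We have $g>0$, since $X$ has infinite variation. For $0<\delta<g$, the process $I'$ is not constant on $[g-\delta,g]$, so (H2) gives
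\[
\essinf_{[s,u]}H\le h_s(-I'_{g-\delta}).
\]
As $\delta\to0$, the right-hand side tends to $h_s(-I'_{u-s})\le H_u$. This proves \eqref{eq:essinf}, which then also holds under $\P^\psi_r$ and $\N^\psi$. The formula for $d$ follows. Taking $u=\sigma$ gives $M_a>0$.

Let $E_0$ be a countable subset of $E$ which is dense in $[0,\sigma]$. If $t\in E$ and $h<H_t$, then $H>h$ on a neighborhood of $t$. So the ancestor of $t$ at height $h$ is an ancestor of a point of $E_0$. The ancestral lines of the points of $E_0$ are therefore dense in the spanned tree, which is thus separable. Its mass $\sigma$ is finite.
\end{proof}

Now let $\psi(\lambda)=D\lambda$. The individuals of the corresponding population do not branch, and we let $\P_r^\psi$ be the Dirac mass at the following star. We take $E=[0,r\int_0^\infty\e^{-Da}da)$ with root $0$, we define $H_t$ by $t=r\int_0^{H_t}\e^{-Da}da$, and we set $d(s,t)=H_s+H_t$ for $s\ne t$. This m-tree is not separable.

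Let $\cb$ be the set of bounded non-negative Borel functions on $\R_+$ with compact support. For $\psi$ elementary and $f\in\cb$, we have
\begin{equation}\label{eq:laplace}
\Q_r^\psi\bigl[1-\e^{-\langle\ct,f_a\rangle}\bigr]=\phi_r(v(a)),\qquad a\ge0,
\end{equation}
where $v\in\cb$ vanishes at every $a$ such that $\int_a^\infty f=0$, and solves
\begin{equation}\label{eq:v}
v(a)+\int_a^\infty\psi(v(b))\,db=\int_a^\infty f(b)\,db.
\end{equation}
For the star this is a direct computation. In the other case it is the Ray--Knight theorem \cite[Theorem 1.4.1]{DL}: under $\P_r^\psi$, the occupation density of $H$ is a CSBP with mechanism $\psi$ started at $r$.

\subsection{Cutting an elementary tree at its marks}

Let $\psi$ be (sub)critical with infinite variation. A \emph{node} of the tree is a jump time $s$ of $X$. Its \emph{size} is the size of the jump, and it lies below the points $t\ge s$ such that $\inf_{[s,t]}X>X_{s-}$. Let $\psi\preceq\tilde\psi$, with $L$ as in \eqref{eq:L}. The \emph{$L$-marks} are defined conditionally on the tree, as in \cite{ADV}. Each node of size $r$ is marked independently with probability $p(r)$. Independently, marks of size $0$ fall on the skeleton as a Poisson measure whose intensity is $\kappa$ times the length measure. The root is never marked.

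Let $U$ be the set of times with no mark below them, and set
\[
A_s=\mathrm{Leb}(U\cap[0,s]),\qquad C_t=\max\{s\le\sigma;\,A_s=t\},\qquad\tilde\rho_t=\rho_{C_t},\qquad\tilde H_t=H_{C_t}.
\]
The connected components $(\alpha_i,\beta_i)$ of the interior of $[0,\sigma]\setminus U$ correspond to the sub-trees above the lowest marks. Let $r_i$ be the size of the $i$-th lowest mark and $t_i=A_{\alpha_i}$. Let $\cs^i$ be the marked exploration process of the sub-tree above this mark. Its height process is $H_{\alpha_i+s}-H_{\alpha_i}\ge0$, for $0\le s<\beta_i-\alpha_i$.

\begin{theo}[Pruning theorem and special Markov property, \cite{ADV}]\label{theo:ADV}
Under $\Q_r^\psi$, the process $\tilde\rho$ has distribution $\Q_r^{\tilde\psi}$. Given $\tilde\rho$, the triples $(t_i,r_i,\cs^i)$ form a Poisson point measure with intensity
\[
\ind_{[0,A_\sigma]}(t)\,dt\,L(dr')\,\Q_{r'}^\psi(d\cs),
\]
where $\cs$ carries $L$-marks. Moreover $\rho_{\alpha_i-}=\tilde\rho_{t_i}$, and hence $H_{\alpha_i}=\tilde H_{t_i}$.
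\end{theo}

In \cite{ADV} this is written for the unstopped process. The form above follows by decomposing that process into excursions. The normalization is fixed by the identity $\N^\psi[1-\e^{-\lambda A_\sigma}]=\tilde\psi^{-1}(\lambda)$, which is also proved there.

An \emph{$L$-cascade of $\tilde\psi$-trees started from $r$} is the $L$-cascade with types $r'\in[0,\infty)$, blocks $Q_{r'}=\Q_{r'}^{\tilde\psi}$ and root block $\Q_r^{\tilde\psi}$. We regard it as marked: the root of each block of type $r'$, other than the root block, carries a mark of size $r'$.

\begin{prop}\label{prop:cut-elem}
Let $\psi\preceq\tilde\psi$ be elementary, with measure $L$. Under $\Q_r^\psi$, the tree with its $L$-marks is distributed as the $L$-cascade of $\tilde\psi$-trees started from $r$.
\end{prop}

\begin{proof}
If $\psi$ is linear, then $L=0$ and there is nothing to prove. Otherwise, apply Theorem \ref{theo:ADV}, then apply it again in each $\cs^i$, and so on. The pruned processes obtained in this way are the codes of an $L$-cascade of $\tilde\psi$-trees. We have to check that this cascade is isomorphic to the initial tree.

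We first show that no mass is lost. Let $\sigma_n\le\sigma$ be the total mass of generations $0,\dots,n$. By \eqref{eq:sigma} and the exponential formula, $\Q_r^\psi[1-\e^{-\lambda\sigma_n}]=\phi_r(w_n)$, where
\[
w_{-1}=0,\qquad\tilde\psi(w_n)=\lambda+(\tilde\psi-\psi)(w_{n-1}).
\]
The sequence $(w_n)$ is non-decreasing and bounded by $\psi^{-1}(\lambda)$. Its limit $w$ satisfies $\psi(w)=\lambda$. Comparing with \eqref{eq:sigma}, we get $\lim\sigma_n=\sigma$ a.e. In particular $A_\sigma+\sum_i(\beta_i-\alpha_i)=\sigma$.

We now compare the distances. The level sets of $A$ are closed intervals, and the $t_i$ are distinct. If a level set is not a single point, then almost all of it is covered by the intervals $(\alpha_i,\beta_i)$, and only one of these intervals can meet it. Hence $\{A=t_i\}=[\alpha_i,\beta_i]$, and $\{A=t\}=\{C_t\}$ for every other $t$. By Theorem \ref{theo:ADV}, the minimum of $H$ on $\{A=t\}$ is $\tilde H_t$, and it is attained at both endpoints. It follows that
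\[
\inf_{[s,s']}H=\inf_{[A_s,A_{s'}]}\tilde H\quad\text{whenever }A_s<A_{s'}.
\]
Let $\tilde d$ be the pseudo-metric coded by $\tilde H$. By Lemma \ref{lem:essinf}, for such $s,s'\in E$,
\[
d(s,s')=(H_s-\tilde H_{A_s})+\tilde d(A_s,A_{s'})+(H_{s'}-\tilde H_{A_{s'}}).
\]
On $[\alpha_i,\beta_i)$, $d$ is the pseudo-metric coded by $\cs^i$. Outside the intervals $[\alpha_i,\beta_i]$, the map $A$ is injective and preserves the Lebesgue measure. So the initial tree is obtained by grafting the trees coded by the $\cs^i$ at the points $t_i$ of the tree coded by $\tilde\rho$.

By induction, generations $0,\dots,n$ of the cascade embed in the initial tree, consistently in $n$, with the right masses, distances and marks. The union of their images has full measure, since $\lim\sigma_n=\sigma$.
\end{proof}

\subsection{General L\'evy trees}

Proposition \ref{prop:cut-elem} suggests the following definition.

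\begin{defi}\label{defi:levy}
Let $\psi$ be any branching mechanism. Choose an elementary $\psi^\circ\succeq\psi$, and let $L^\circ$ be the measure of the pair. We define $\Q_r^\psi$ as the distribution of the $L^\circ$-cascade of $\psi^\circ$-trees started from $r$, without its marks. The \emph{nodes} of this tree are the nodes of the blocks, together with the roots of the non-root blocks of type $r'>0$, which have size $r'$. A star has no node.
\end{defi}

This distribution does not depend on $\psi^\circ$. Indeed, let $\psi^1$ and $\psi^2$ be two choices, with parameters $(\kappa_1,p_1)$ and $(\kappa_2,p_2)$ in \eqref{eq:L}. The parameters $(\kappa_1\vee\kappa_2,p_1\vee p_2)$ define a measure $L^3$ and a common elementary majorant $\psi^3$. By Proposition \ref{prop:cut-elem} and Lemma \ref{lem:cascade}(2), both choices give the $L^3$-cascade of $\psi^3$-trees. For elementary $\psi$, the choice $\psi^\circ=\psi$ gives back the trees of Section \ref{sec:elem}.

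\begin{lem}\label{lem:v}
Let $\psi$ be any branching mechanism and $f\in\cb$.
\begin{enumerate}
\item There is a function $v=v_f^\psi\in\cb$ satisfying \eqref{eq:laplace} and \eqref{eq:v}. We have $v(a)>0$ if and only if $\int_a^\infty f>0$.
\item For every Borel function $g\ge0$ which vanishes outside $\{v>0\}$,
\begin{equation}\label{eq:moment}
\Q_r^\psi\bigl[\e^{-\langle\ct,f\rangle}\langle\ct,g\rangle\bigr]=\phi_r'(v(0))\int_{\{v>0\}}g(a)\,\e^{-\int_0^a\psi'(v(b))\,db}\,da.
\end{equation}
\item If $\psi$ is conservative, then a.e.\ $M_h<\infty$ for all $h$. If in addition $\psi$ has infinite variation, the tree is regular.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi=\psi^\circ-\psi$, and let $h$ be the smallest number such that $\int_h^\infty f=0$. By the exponential formula, generations $0,\dots,n$ satisfy \eqref{eq:laplace} with
\[
v_n=v^{\psi^\circ}_{f+\chi(v_{n-1})},\qquad v_{-1}=0.
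\]
These functions increase with $n$ and vanish on $[h,\infty)$. By convexity, $-\psi(\lambda)\le c(1+\lambda)$ for some constant $c$. Since $\chi(v_{n-1})\le\chi(v_n)$, we get for $a\le h$:
\begin{equation}\label{eq:gronwall}
v_n(a)\le\int_a^h\bigl(f-\psi(v_n)\bigr)\le\int_0^hf+c\int_a^h(1+v_n).
\end{equation}
By Gronwall's lemma the $v_n$ are uniformly bounded. Their limit $v$ satisfies \eqref{eq:laplace} and \eqref{eq:v}. By convexity again, there is $c'$ such that $\psi(\lambda)\le c'\lambda$ on the range of $v$. Then $v'\le c'v-f$ a.e., so that
\begin{equation}\label{eq:lower}
v(a)\ge\int_a^\infty\e^{-c'(b-a)}f(b)\,db.
\end{equation}
This proves (1).

For (2), by monotone convergence we may assume that $g$ is bounded and supported in $[0,h']$, with $h'<h$. The function $v^\psi_{f+\varepsilon g}$ equals $v$ on $[h',\infty)$. On $[0,h']$ it is at least $v$, so it solves a differential equation in a region where $\psi$ is smooth. Its derivative $\dot v$ with respect to $\varepsilon$ at $0$ solves $\dot v'=\psi'(v)\dot v-g$ with $\dot v(h')=0$. Differentiating \eqref{eq:laplace} gives \eqref{eq:moment}.

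For (3), take $f=\lambda\ind_{[0,h]}$ and let $\lambda\downarrow0$. Then $v$ decreases to a solution of $v'=\psi(v)$ with $v(h)=0$. When $\psi$ is conservative this solution is $0$, so $M_h<\infty$ a.e. Finally, a countable union of separable blocks is separable.
\end{proof}

\subsection{The pruning process}\label{sec:pruning}

Let $\psi\preceq\tilde\psi$ be arbitrary, with $L=\kappa\delta_0+p\,\Pi$. The $L$-marks on a $\psi$-tree are defined by the same rule as before: they fall at rate $\kappa$ on the skeleton, and a node of size $r$ is marked with probability $p(r)$.

\begin{prop}\label{prop:cut}
Proposition \ref{prop:cut-elem} holds for every pair $\psi\preceq\tilde\psi$.
\end{prop}

\begin{proof}
Use Definition \ref{defi:levy}, and write $L^\circ=\kappa^\circ\delta_0+p^\circ\Pi$. The L\'evy measure of $\psi^\circ$ is $(1-p^\circ)\Pi$. So the marks inside the blocks are $L'$-marks, with $L'=\kappa\delta_0+p(1-p^\circ)\Pi$. Let $\psi^*=\psi^\circ+\int\phi_r\,L'(dr)$.

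Apply Proposition \ref{prop:cut-elem} in each block, and then Lemma \ref{lem:cascade}(2). The tree becomes a cascade of $\psi^*$-trees with three kinds of types:
\begin{itemize}
\item the marks inside the old blocks, with measure $L'$;
\item the marked roots of old blocks, with measure $p\,p^\circ\Pi$;
\item the unmarked roots of old blocks, with measure $\kappa^\circ\delta_0+(1-p)p^\circ\Pi$.
\end{itemize}
The first two measures add up to $L$. The third is $L^\circ+L'-L$, which is the measure of the pair $(\tilde\psi,\psi^*)$. Now group the blocks which are joined through types of the third kind. By Lemma \ref{lem:cascade}(2) and Definition \ref{defi:levy}, the groups form an $L$-cascade of $\tilde\psi$-trees.
\end{proof}

Let $(\psi_\theta,\,0\le\theta\le\vartheta)$ be an increasing family, and disintegrate its measure as $\Lambda(dq,dr)=\Lambda(dq\,|\,r)\,L_\vartheta(dr)$. Put $L_\vartheta$-marks on a $\psi_0$-tree $\ct$. Give to each mark of size $r$ an independent \emph{label} with distribution $\Lambda(dq\,|\,r)$. Let $\tau(x)$ be the infimum of the labels of the marks below $x$, with $\inf\varnothing=\infty$. The \emph{pruning process} is
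\[
\ct_\theta=\{x\in\ct;\ \tau(x)>\theta\},\qquad\text{and we set}\qquad\ct_{\theta-}=\{x\in\ct;\ \tau(x)\ge\theta\}.
\]
For the shift family, marks fall on the skeleton at rate $2\beta$ per unit of length and of time, and a node of size $r$ is marked at an exponential time with parameter $r$. This is the marking rule of \cite{AD12,ADH}.

\subsection{The conservative super-critical case}\label{sec:girsanov}

Super-critical trees are defined in \cite{AD12,ADH} by a change of measure, which we recall. For $a>0$, set
\[
Z_a(T)=\liminf_{n\to\infty}n\bigl(M_a(T)-M_{a-1/n}(T)\bigr).
\]
For a (sub)critical tree of infinite variation, this is a.e.\ the local time at level $a$. The exploration process truncated at $a$ is obtained by deleting the times at which $H>a$. By \eqref{eq:d}, it codes $\pi_a(\ct)$.

\begin{theo}[Girsanov transformation, \cite{AD12}]\label{theo:gir}
Let $\psi$ be conservative with infinite variation, and let $q>0$ satisfy $\psi(q)\ge0$. Then for $a>0$ and $r\ge0$,
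\begin{equation}\label{eq:mart}
\Q_r^{\psi^{[q]}}\bigl[\e^{qZ_a+\psi(q)M_a}-1\bigr]=\e^{qr}\phi_r(q).
\end{equation}
If $\psi$ is (sub)critical, the exploration process truncated at $a$ has the same distribution under $\Q_r^\psi$ and under $\e^{q(Z_a-r)+\psi(q)M_a}\,\Q_r^{\psi^{[q]}}$.
\end{theo}

For super-critical $\psi$, the last property is taken in \cite{AD12} as the definition of the truncations. They are consistent in $a$ and do not depend on $q$, and the tree is their increasing union.

\begin{prop}\label{prop:same}
Let $\psi$ be conservative with infinite variation. The pruning process of the shift family and the process of \cite{AD12} have the same distribution as $\X$-valued processes.
\end{prop}

\begin{proof}
Only the super-critical case needs a proof. Let $\eta$ be the positive root of $\psi$. We may take $\vartheta\ge\eta$, so that $\xi=\psi^{[\vartheta]}$ is sub-critical. By Proposition \ref{prop:cut}, our labelled tree is a $\Lambda$-cascade of $\xi$-trees, with $\Lambda$ given by \eqref{eq:shift}. Call its distribution $\bC_r$. In the same way, the labelled $\psi^{[\eta]}$-tree is a cascade of $\xi^{[\eta]}$-trees with measure $\e^{-\eta r'}\Lambda(dq,dr')$. Call its distribution $\bC_r^\eta$. The marking rule is the same for $\psi$ and $\psi^{[\eta]}$. So we have to show that the cascade truncated at $a$ has the same distribution under $\bC_r$ and under
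\[
\bR_{r,a}=\e^{\eta(Z_a-r)}\,\bC_r^\eta.
\]

We work under $\bC_r^\eta$. Let $S$ be the root block, and let $u$ range over its children grafted below level $a$. By Fatou's lemma,
\[
Z_a\ge Z_a':=Z_a(S)+\sum_uZ_{a-H_{x_u}}(\cc_u).
\]
Given $S$, these children form a Poisson measure with intensity
\[
\nu=\ind_{\{H_x<a\}}\,\bm^S(dx)\,\e^{-\eta r'}\Lambda(dq,dr')\,\bC_{r'}^\eta(d\cc').
\]
Set $W=\exp(\eta Z_{a-H_x}(\cc'))\ge1$. By \eqref{eq:mart}, and since $\psi(\eta)=0$,
\[
\int(W-1)\,d\nu=M_a(S)\int\phi_{r'}(\eta)\,\Lambda(dq,dr')=M_a(S)\,\xi(\eta).
\]
The exponential formula, and \eqref{eq:mart} applied to $\xi$ and to $\psi$, now give
\[
\bC_r^\eta\bigl[\e^{\eta Z_a'}-1\bigr]=\Q_r^{\xi^{[\eta]}}\bigl[\e^{\eta Z_a+\xi(\eta)M_a}-1\bigr]=\e^{\eta r}\phi_r(\eta)=\bC_r^\eta\bigl[\e^{\eta Z_a}-1\bigr].
\]
Hence $Z_a=Z_a'$ a.e.

Weighting a Poisson measure by the product of $W$ over its atoms multiplies its intensity by $W$, and the total weight is $\exp\int(W-1)\,d\nu$. Thus, under $\bR_{r,a}$, the block $S$ has distribution $\e^{\eta(Z_a-r)+\xi(\eta)M_a}\Q_r^{\xi^{[\eta]}}$. By Theorem \ref{theo:gir}, $\pi_a(S)$ is distributed as under $\Q_r^\xi$. Given $S$, its children below level $a$ form a Poisson measure with intensity
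\[
\ind_{\{H_x<a\}}\,\bm^S(dx)\,\Lambda(dq,dr')\,\bR_{r',a-H_x}(d\cc').
\]
The same description holds under $\bC_r$, with $\bC_{r'}$ in place of $\bR_{r',a-H_x}$. By induction on $n$, the first $n$ generations of the two truncated cascades have the same distribution, for all $r$ and $a$. So the truncated cascades have the same distribution. This is enough, because each polynomial depends only on a truncation.
\end{proof}

\section{The growing process}\label{sec:growing}

\subsection{Construction by grafting}

Let $(\psi_\theta,\,0\le\theta\le\vartheta)$ be an increasing family with measure $\Lambda$, and fix an initial size $r_0$. We set
\begin{equation}\label{eq:bN}
\bN(dq,dT)=\int_{r\in[0,\infty)}\Lambda(dq,dr)\,\Q_r^{\psi_{q-}}[dT].
\end{equation}
For the shift family this is $dq\,\bN^q[dT]$, see \eqref{eq:bNshift}. A version of $\Q_r^{\psi_{q-}}$ which is measurable in $(q,r)$ is given by \eqref{eq:clusters} below.

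We build a tree out of dated \emph{pieces}. Generation $0$ consists of one piece, with distribution $\Q_{r_0}^{\psi_\vartheta}$ and date $\infty$. Given generations $0,\dots,n$, each piece $S$ of generation $n$, with date $s$, independently receives a Poisson point measure with intensity
\begin{equation}\label{eq:rule}
\bm^S(dx)\,\ind_{\{q<s\}}\,\bN(dq,dT).
\end{equation}
For each atom $(x,q,T)$, the tree $T$ is grafted at $x$ and becomes a piece of generation $n+1$ with date $q$. The \emph{growing process} is $(\at_\theta,\,0\le\theta\le\vartheta)$, where $\at_\theta$ is the union of the pieces with date larger than $\theta$.

We now define the corresponding objects for the pruning process. A mark is a \emph{record} if its label is strictly smaller than the labels of all the other marks below it. Let $J$ be the set of records. For $j\in J$, let $x_j$ be the position of the mark and $\theta_j$ its label. Let $\ct^j$ be the tree, rooted at this mark, of the points $x$ above it such that $\tau(x)=\theta_j$. We set
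\[
\cn=\sum_{j\in J}\delta_{(x_j,\ct^j,\theta_j)}.
\]
We write $\widehat\ct_q$ for the tree $\ct_q$ together with its marks of label larger than $q$. It determines $(\ct_s,\,s\ge q)$, which is the strict past at time $q$ of the reversed process.

\begin{theo}\label{theo:main}
Let $(\psi_\theta,\,0\le\theta\le\vartheta)$ be any increasing family of branching mechanisms. The following holds under $\Q=\Q_{r_0}^{\psi_0}$.
\begin{enumerate}
\item The pruning process $(\ct_\theta)$ is distributed as the growing process $(\at_\theta)$. The atoms of $\cn$ correspond to the grafted pieces.
\item The tree $\ct_\theta$ has distribution $\Q_{r_0}^{\psi_\theta}$, and the reversed process is Markov. For $\theta<\theta'$ and given $\widehat\ct_{\theta'}$, the tree $\ct_\theta$ is obtained by grafting on $\ct_{\theta'}$ the atoms of a Poisson point measure with intensity
\[
\bm^{\ct_{\theta'}}(dx)\int\Lambda\bigl((\theta,\theta'],dr\bigr)\,\Q_r^{\psi_\theta}[dT].
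\]
\item The backward predictable compensator of $\cn$ is $\bm^{\ct_q}(dx)\,\bN(dq,dT)$. That is, for every measurable $K\ge0$,
\begin{equation}\label{eq:comp}
\Q\Bigl[\sum_{j\in J}K\bigl(\theta_j,\widehat\ct_{\theta_j},x_j,\ct^j\bigr)\Bigr]
=\Q\Bigl[\int\bN(dq,dT)\int\bm^{\ct_q}(dx)\,K\bigl(q,\widehat\ct_q,x,T\bigr)\Bigr].
\end{equation}
\item If the family is continuous, then a.e.\ the $\theta_j$ are distinct and $\ct_{\theta_j-}=\ct_{\theta_j}\circledast(\ct^j,x_j)$ for all $j\in J$.
\end{enumerate}
\end{theo}

The conjecture of \cite{ADH} is the following special case. Let $\Theta^\psi$ be the interval of those $\theta\in\R$ for which $\psi^{[\theta]}$ is defined and conservative. Let $(\ct_\theta,\,\theta\in\Theta^\psi)$ be the process of \cite{AD12} under $\N^\psi$. For each $\theta_0\in\Theta^\psi$, the process $(\ct_{\theta_0+\theta},\,\theta\ge0)$ is the pruning process of a $\psi^{[\theta_0]}$-tree.

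\begin{cor}\label{cor:conj}
Let $\psi$ be conservative with infinite variation. The process $(\ct_\theta,\,\theta\in\Theta^\psi)$ has a version which is c\`adl\`ag in $\X$. On every compact interval it is distributed as the growing process, and the point measure $\cn$ of its jumps has compensator $\bm^{\ct_q}(dx)\,\bN^q[dT]\,dq$.

Moreover, let $(\theta_j)$ be all its jump times, and let $K(q,T,T')\ge0$, for $T,T'\in\X$, be predictable for the backward filtration $\cf_\theta=\sigma(\ct_{q-},\,q\ge\theta)$. Then
\begin{multline}\label{eq:conj}
\N^\psi\Bigl[\sum_jK(\theta_j,\ct_{\theta_j},\ct_{\theta_j-})\Bigr]\\
=\N^\psi\Bigl[\int_{\Theta^\psi}dq\int\bm^{\ct_q}(dx)\,\bN^q[dT]\,K\bigl(q,\ct_q,\ct_q\circledast(T,x)\bigr)\Bigr].
\end{multline}
\end{cor}

Both proofs are given in the next section.

\subsection{Proofs of Theorem \ref{theo:main} and Corollary \ref{cor:conj}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
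By Proposition \ref{prop:cut} and the marking theorem, we may assume that the labelled tree is a $\Lambda$-cascade $\cc$ of $\psi_\vartheta$-trees, with types $y_u=(q_u,r_u)$. The function $\tau$ is infinite on the root block. On any other block it equals the smallest label of this block and of its non-root ancestors.

Let $\cc^{>q}$ (resp.\ $\cc^{\ge q}$) be the part of $\cc$ which is reached from the root block using only labels $>q$ (resp.\ $\ge q$). Then $\widehat\ct_q=\cc^{>q}$. The measures of the pairs $(\psi_q,\psi_\vartheta)$ and $(\psi_{q-},\psi_\vartheta)$ are $\Lambda((q,\vartheta],dr)$ and $\Lambda([q,\vartheta],dr)$. So Lemma \ref{lem:cascade}(1) and Proposition \ref{prop:cut} show that, for the cascade started from $r$,
\begin{equation}\label{eq:clusters}
\cc^{>q}\text{ has distribution }\Q_r^{\psi_q},\qquad\cc^{\ge q}\text{ has distribution }\Q_r^{\psi_{q-}}.
\end{equation}
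Assertion (2) follows from \eqref{eq:clusters} and from Lemma \ref{lem:cascade}(1), applied to $\cc^{>\theta}$ with $Y_1=\{q>\theta'\}$.

We prove (1). The root of a block $u$ is a record if and only if $q_u<\tau(x_u)$, where $x_u$ is seen as a point of the parent block. The corresponding atom of $\cn$ is then $(x_u,\cc_u^{\ge q_u},q_u)$. We declare $\cc_u^{\ge q_u}$ to be a piece with date $q_u$, and the root block $\cc^{\ge\infty}$ to be a piece with date $\infty$.

Fix $s\in(0,\vartheta]\cup\{\infty\}$ and apply Lemma \ref{lem:cascade}(1) with $Y_1=\{q\ge s\}$. Given $S=\cc^{\ge s}$, the cascades $\cc_u$ attached to $S$ form a Poisson measure with intensity
\[
\bm^S(dx)\,\ind_{\{q<s\}}\,\Lambda(dq,dr)\,\bC_{(q,r)}(d\cc').
\]
By \eqref{eq:clusters}, the image of this intensity under $\cc'\mapsto(\cc')^{\ge q}$ is \eqref{eq:rule}. We use this first in $\cc$ with $s=\infty$, then in each attached cascade $\cc_u$ with $s=q_u$, and so on. The attached cascades are conditionally independent, so the pieces are generated by rule \eqref{eq:rule}. Every block has finitely many ancestors, and therefore belongs to a piece of finite generation. On each piece, $\tau$ equals the date. This proves (1).

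For (3), apply \eqref{eq:mecke} to
\[
G\bigl(\cc,x,(q,r),\cc''\bigr)=\ind_{\{q<\tau(x)\}}\,K\bigl(q,\cc^{>q},x,(\cc'')^{\ge q}\bigr).
\]
Removing $\cc_u$ changes neither $\tau(x_u)$ nor $\cc^{>q_u}$. So the left-hand side of \eqref{eq:mecke} is that of \eqref{eq:comp}. The right-hand sides agree by \eqref{eq:clusters}, since $\ind_{\{q<\tau(x)\}}\bm^\cc(dx)=\bm^{\ct_q}(dx)$.

For (4), let $G$ be the indicator that $q$ is the label of some block of $\cc$. The labels form a countable set, so the right-hand side of \eqref{eq:mecke} vanishes when the family is continuous. Thus no block $u$ shares its label with a block outside $\cc_u$. Of two distinct blocks, one is not a descendant of the other, so all the labels are distinct. Hence $\ct^j$ is the only piece on which $\tau=\theta_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Let $[\theta_0,\theta_1]\subset\Theta^\psi$. By Proposition \ref{prop:same} applied to $\psi^{[\theta_0]}$, Theorem \ref{theo:main} describes the process on this interval. The tree $\ct_{\theta_0}$ is regular by Lemma \ref{lem:v}(3), and $\bm^{\ct_\theta}=\ind_{\{\tau>\theta\}}\bm^{\ct_{\theta_0}}$. By dominated convergence, these measures are c\`adl\`ag in total variation on each ball, with left limits $\bm^{\ct_{\theta-}}$. So the process is c\`adl\`ag in $\X$. Every piece has positive mass, so its jump times are exactly the labels of the records. This proves the first part.

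Suppose that $K=\ind_B\ind_{\{q<\theta\}}F(q,T,T')$, where $B\in\cf_\theta$ depends on finitely many times and $F$ vanishes for $q$ outside a compact subinterval of $\Theta^\psi$. Then \eqref{eq:conj} follows from \eqref{eq:comp} on a compact interval containing all the times involved. The general case follows by the monotone class theorem, provided that the two sides define finite measures on the sets
\[
\bigl\{\theta_0\le q\le\theta_1,\ \ 1/n<M_k(T)<n,\ \ M_k(T')>M_k(T)+1/n\bigr\},
\]
countably many of which carry both measures. On such a set, the right-hand side of \eqref{eq:conj} has mass at most
\[
n\,\N^{\psi^{[\theta_0]}}[M_k>1/n]\int L(dr)\,\Q_r^{\psi^{[\theta_0]}}[M_k>1/n],
\]
where $L$ is the measure of the pair $(\psi^{[\theta_0]},\psi^{[\theta_1]})$. This is finite by \eqref{eq:laplace} with $f=\ind_{[0,k]}$.
\end{proof}

\subsection{A converse}

We now show that the order $\preceq$ describes exactly what Poissonian grafting can achieve.

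\begin{theo}\label{theo:converse}
Let $\psi$ and $\tilde\psi$ be branching mechanisms and $r>0$. The following are equivalent.
\begin{enumerate}
\item $\psi\preceq\tilde\psi$.
\item There is a $\sigma$-finite distribution $\Gamma$ of m-trees with non-zero mass which has the following property. If $S$ has distribution $\P_r^{\tilde\psi}$, then grafting on $S$ the atoms of a Poisson point measure with intensity $\bm^S(dx)\,\Gamma[dT]$ gives a tree with distribution $\P_r^\psi$.
\end{enumerate}
In this case one can take $\Gamma^*=\int L(dr')\,\Q_{r'}^\psi$, where $L$ is the measure of the pair. If $\psi$ is conservative, then the polynomials have the same joint distribution under every such $\Gamma$ as under $\Gamma^*$.
\end{theo}

\begin{proof}
If (1) holds, then $\Gamma^*$ satisfies (2) by Proposition \ref{prop:cut} and Lemma \ref{lem:cascade}(1). From now on assume (2), and set $\chi=\tilde\psi-\psi$.

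\emph{Necessity.} Let $f\in\cb$, $v=v_f^\psi$ and $g(a)=\Gamma[1-\e^{-\langle T,f_a\rangle}]$. The function $g$ has compact support. By the exponential formula, for every $a\ge0$,
\[
\e^{-rv(a)}=\P_r^{\tilde\psi}\bigl[\e^{-\langle S,(f+g)_a\rangle}\bigr].
\]
So $v^{\tilde\psi}_{f+(g\wedge n)}$ increases to $v$ as $n\to\infty$. Passing to the limit in \eqref{eq:v} gives $v(a)+\int_a^\infty\tilde\psi(v)=\int_a^\infty(f+g)$. Comparing with the equation for $v_f^\psi$, we obtain
\begin{equation}\label{eq:g}
\Gamma\bigl[1-\e^{-\langle T,f_a\rangle}\bigr]=\chi(v(a))\quad\text{for a.e. }a.
\end{equation}

Take $f=(\lambda/\varepsilon)\ind_{[0,\varepsilon]}$ with $\varepsilon\le1$. By \eqref{eq:gronwall}, $v$ is bounded uniformly in $\varepsilon$. Then \eqref{eq:v} gives $\sup_{a\le\varepsilon^2}|v(a)-\lambda|=O(\varepsilon)$. Hence
\[
\chi(\lambda)=\lim_{\varepsilon\to0}\varepsilon^{-2}\int_0^{\varepsilon^2}\Gamma\bigl[1-\e^{-\lambda M_{\varepsilon-a}/\varepsilon}\bigr]\,da,\qquad\lambda>0.
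\]
A finite pointwise limit of Bernstein functions is a Bernstein function \cite[Chapter 3]{SSV}. Since $\chi(0+)=0$, we get $\chi=\int\phi_{r'}\,L(dr')$ for some measure $L$.

Suppose that $\psi$ has finite variation, and take $f=\lambda\ind_{[0,1]}$. By \eqref{eq:fv}, the bound \eqref{eq:lower} holds with $c'=D$. So $v\ge c\lambda$ on $[0,1/2]$, for some $c>0$ which does not depend on $\lambda$. Then \eqref{eq:g} gives
\[
\frac c2\,L(\{0\})\le\int_0^1\Gamma\Bigl[\frac{1-\e^{-\lambda M_{1-a}}}{\lambda}\Bigr]\,da.
\]
The right-hand side is finite for $\lambda=1$, and tends to $0$ as $\lambda\to\infty$ by dominated convergence. Thus $L(\{0\})=0$, and (1) holds.

\emph{Uniqueness.} Fix $\lambda>0$, and set $w(t)=v^\psi_{\lambda\ind_{[0,t]}}(0)$, which is positive for $t>0$. For $f=\lambda\ind_{[0,h]}$ we have $v(a)=w(h-a)$ on $[0,h]$. By \eqref{eq:g},
\begin{equation}\label{eq:gw}
\Gamma[1-\e^{-\lambda M_t}]=\chi(w(t))=\Gamma^*[1-\e^{-\lambda M_t}].
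\end{equation}
This holds for a.e.\ $t$, and hence for all $t>0$ by monotonicity and continuity. By Lemma \ref{lem:v}(1), a fixed Lebesgue-null set of heights carries no mass in $S$. In particular $v^{\tilde\psi}_{f+\chi(v)}=v$.

The \emph{$t$-sample} of a tree is a Poisson set of points with intensity $\lambda\ind_{\{H\le t\}}\bm$. We describe a finite $t$-sample, listed in uniform random order, by the mutual distances of its points and by their depths $t-H_x$. For $n\ge1$, let $\gamma_n^t$ be the distribution under $\Gamma$ of this description, on the event that there are exactly $n$ points. It is a finite measure by \eqref{eq:gw}. Define $\gamma_n^{*t}$ in the same way from $\Gamma^*$. We show by induction on $n$ that $\gamma_n^t=\gamma_n^{*t}$ for a.e.\ $t$.

Consider the $h$-sample of the grafted tree. Given $S$, it is the union of the $h$-sample of $S$ and of the $(h-H_x)$-samples of the trees grafted at points $x$. The grafted trees with a non-empty sample form a Poisson measure with total intensity $\langle S,\chi(v)\rangle$. Those with exactly $k$ points have intensity $\bm^S(dx)\,\gamma_k^{h-H_x}$. The description of the whole sample is a function of the sample of $S$, of the grafting points, and of the descriptions in the grafted trees.

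On the event that the whole sample has $n$ points, its description has the same distribution for $\Gamma$ and $\Gamma^*$, because both produce $\P_r^\psi$. The configurations in which no grafted tree contains all $n$ points contribute equally for $\Gamma$ and $\Gamma^*$, by the induction hypothesis (which is empty for $n=1$). So the remaining configurations also contribute equally. When one grafted tree contains all the points, their description in that tree is also their description in the whole tree. By \eqref{eq:moment}, this last contribution is
\[
\P_r^{\tilde\psi}\Bigl[\e^{-\langle S,f+\chi(v)\rangle}\int_{\{H_x<h\}}\bm^S(dx)\,\gamma_n^{h-H_x}\Bigr]
=\frac{r\e^{-rw(h)}}{k(h)}\int_0^hk(t)\,\gamma_n^t\,dt,
\]
where $k(t)=\exp\int_1^t\tilde\psi'(w(s))\,ds$. Therefore the finite measures $\int_0^hk(t)\gamma_n^t\,dt$ and $\int_0^hk(t)\gamma_n^{*t}\,dt$ are equal for all $h$. Differentiating in $h$, on a countable generating algebra, completes the induction.

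It follows that, for a.e.\ $t$,
\[
\Gamma\bigl[\Phi(\pi_t(T))\,\e^{-\lambda M_t}\bigr]=\Gamma^*\bigl[\Phi(\pi_t(T))\,\e^{-\lambda M_t}\bigr]<\infty
\]
for all polynomials $\Phi$ and all rational $\lambda>0$. If $\psi$ is conservative, letting $\lambda\to0$ in \eqref{eq:gw} shows that $M_t<\infty$ a.e.\ under both measures. By uniqueness of Laplace transforms, we may replace $\e^{-\lambda M_t}$ by any non-negative Borel function of $M_t$. On $\{1/n\le M_t\le n\}$, the two measures then have the same finite mass, and the polynomials of $\pi_t(T)$ are bounded. Since products of polynomials are polynomials, they have the same joint moments on this set, hence the same joint distribution. We conclude by letting $n$ and then $t$ go to infinity.
\end{proof}

\begin{rem}
Run the construction \eqref{eq:rule} with an arbitrary $\sigma$-finite measure in place of $\bN$. By the argument of Lemma \ref{lem:cascade}(1), its transitions are Poissonian graftings. If its marginals are L\'evy trees $\P_r^{\psi_\theta}$, then Theorem \ref{theo:converse} forces $\psi_\theta\preceq\psi_{\theta'}$ for $\theta\le\theta'$. In the conservative case its grafting measures are those of Theorem \ref{theo:main}(2). We do not prove uniqueness in the non-conservative case, where balls may have infinite mass.
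\end{rem}

\section{Application to exit times}\label{sec:exit}

The exit time studied in \cite{ADH} is the first time at which the growing tree exceeds a given height. When the Grey condition fails, the CSBP never reaches $0$, see \cite{Grey}. Every $\ct_\theta$ then has infinite height, and this time is degenerate. We use instead the first time at which a weighted mass exceeds an exponential level.

Let $(\psi_\theta,\,0\le\theta\le\vartheta)$ be a continuous increasing family with $\psi_0$ conservative. Let $f\in\cb$, and let $\zeta$ be an independent exponential variable with mean $1$. We set
\[
Y_\theta=\langle\ct_\theta,f\rangle,\qquad A_f=\sup\{\theta;\ Y_\theta>\zeta\},\qquad\Omega_f=\{Y_\vartheta\le\zeta<Y_0\},
\]
and we write $v_q=v_f^{\psi_q}$.

\begin{theo}\label{theo:exit}
Under $\Q=\Q_{r_0}^{\psi_0}$, a.e.\ on $\Omega_f$, the level $\zeta$ is crossed by a single graft: $\ct_{A_f-}=\ct_{A_f}\circledast(\mathbf T,\mathbf x)$. For every measurable $F\ge0$,
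\begin{multline*}
\Q\bigl[F(A_f,\ct_{A_f},\mathbf x,\mathbf T)\,\ind_{\Omega_f}\bigr]\\
=\int\bN(dq,dT)\ \Q_{r_0}^{\psi_q}\Bigl[\e^{-\langle\ct,f\rangle}\int\bm^\ct(dx)\,\bigl(1-\e^{-\langle T,f_{H_x}\rangle}\bigr)F(q,\ct,x,T)\Bigr].
\end{multline*}
In particular, the distribution of $(A_f,H_{\mathbf x})$ on $\Omega_f$ is
\[
\ind_{\{v_q(a)>0\}}\,\phi_{r_0}'(v_q(0))\,\e^{-\int_0^a\psi_q'(v_q(b))\,db}\,da\int_{r\in[0,\infty)}\phi_r(v_q(a))\,\Lambda(dq,dr).
\]
\end{theo}

\begin{proof}
We have $Y_0<\infty$ by Lemma \ref{lem:v}(3). By Theorem \ref{theo:main}, parts (1) and (4),
\[
Y_0-Y_\vartheta=\sum_{j\in J}(Y_{\theta_j-}-Y_{\theta_j}),\qquad Y_{\theta_j-}-Y_{\theta_j}=\langle\ct^j,f_{H_{x_j}}\rangle.
\]
So the disjoint intervals $[Y_{\theta_j},Y_{\theta_j-})$ cover $[Y_\vartheta,Y_0)$ up to a Lebesgue-null set. When $\zeta$ lies in the $j$-th interval, we have $A_f=\theta_j$. Given the process, this has probability
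\[
\e^{-\langle\ct_{\theta_j},f\rangle}\bigl(1-\e^{-\langle\ct^j,f_{H_{x_j}}\rangle}\bigr).
\]
Summing over $j$ and using \eqref{eq:comp} gives the first formula. The second follows from \eqref{eq:laplace} and \eqref{eq:moment}.
\end{proof}

\begin{rem}
For the shift family under $\N^\psi$, the density of $(A_f,H_{\mathbf x})$ at a point $(q,a)$ with $v_q(a)>0$ is
\[
\bigl(\psi'(q+v_q(a))-\psi'(q)\bigr)\exp\Bigl(-\int_0^a\psi'(q+v_q(b))\,db\Bigr).
\]
The density found in \cite{ADH} for the exit from height $h$, under the Grey condition, has the same form, with $v_q(a)$ replaced by $\N^{\psi^{[q]}}[\sup H>h-a]$.
\end{rem}

\end{document}
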